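\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fZ}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Map}{Map}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Entropy is an Independence Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that entropy is computed exactly by combinatorial independence. The topological entropy of an amenable group action is $\log 2$ times the supremum of the joint independence densities of finite families of pairs of disjoint closed sets. This answers a question of Garc\'ia-Ramos and Li. We prove the same for measure theoretical, sofic and naive entropy, and for amenable groups we give a formula of this kind for the entropy of a single cover. We also determine how much independence a prescribed number of tuples can carry. For instance, if a uniquely ergodic homeomorphism has entropy $h\le\log 2$, then the supremum $q$ of the independence densities of pairs satisfies $h=H(q)-\frac12H(2q)$.
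\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite group, and a topological dynamical system (t.d.s) $(X,G)$ is an action of $G$ by homeomorphisms of a compact metric space. Except in the last section $G$ is amenable, and the reader may take $G=\fZ$. We write $H(t)=-t\log t-(1-t)\log(1-t)$.

Three entropies have been attached to a finite cover $\cU$ and an ergodic measure $\mu$ (the notation is recalled in section 2):
\begin{enumerate}
\item $h^+_\mu(\cU)=\inf_{\alpha\succeq\cU}h_\mu(\alpha)$,
\item $h^-_\mu(\cU)=\lim_F\frac1{|F|}\inf_{\alpha\succeq\cU^F}H_\mu(\alpha)$,
\item $h^e_\mu(\cU)=\lim_F\frac1{|F|}\min_{\mu(D)>1-\epsilon}\log\cN(\cU^F|D)$.
\end{enumerate}
The first two are due to Romagnoli \cite{R}. The third is due to Shapira \cite{S}, who proved for $G=\fZ$ that all three agree. For an open cover their maximum over $\mu$ is $h_{top}(\cU)$; see \cite{BGH,R,GW2,S}, and \cite{HYZ} for amenable groups. Each of these quantities is defined by a minimum, so one example suffices to bound it from above.

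What bounds entropy from below is independence. Let $\bA=(A_1,\dots,A_k)$ be pairwise disjoint closed sets. A finite set $J\subset G$ is an independence set for $\bA$ if $\bigcap_{g\in J}g^{-1}A_{a(g)}\ne\emptyset$ for every $a:J\to\{1,\dots,k\}$. The independence density $d(\bA)$ is the largest $q$ such that every finite $F\subset G$ contains an independence set of size at least $q|F|$. One always has $d(\bA)\log k\le h_{top}$. A basic theorem of local entropy theory, developed in \cite{GW1,W,HY,KL1}, says that $h_{top}>0$ if and only if some pair has positive density. There are versions for measure theoretical entropy \cite{KL2}, sofic entropy \cite{KL3}, naive entropy \cite{LR} and random systems \cite{HL}.

These results do not recover the value of the entropy. They rest on the Sauer--Shelah lemma and its relatives, which turn a small entropy $h$ into a density of order $h/\log(1/h)$. In their survey \cite[Section 3.1]{GL}, Garc\'ia-Ramos and Li ask whether $h_{top}$ can be computed by means of combinatorial independence. An earlier version of the survey asked whether
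\begin{equation}\label{old}
h_{top}=\sup_k\ \sup_{\bA=(A_1,\dots,A_k)}d(\bA)\log k .
\end{equation}
Burguet and Shi observed that in a uniquely ergodic system $d(\bA)\le 1/k$, so the right hand side is at most $\frac13\log3$ (see \cite{GL}).

We answer the question affirmatively. For a finite family $\cA$ of tuples, let $d(\cA)$ be the density of translates of members of $\cA$ which can be made \emph{jointly} independent (Definition \ref{d:ind}). We prove that for every t.d.s
\begin{equation}\label{main}
h_{top}(X,G)=\log2\cdot\sup\{d(\cA):\ \cA\text{ a finite family of pairs}\}
\end{equation}
(Theorem \ref{t:top}). Thus entropy, measured in bits, is a Vapnik--Chervonenkis dimension per group element. The same holds for measure theoretical entropy (Corollary \ref{c:meas}), for naive entropy (Theorem \ref{t:naive}) and for sofic entropy (Theorem \ref{t:sofic}).

For amenable groups we deduce \eqref{main} from a statement about one cover. In section 4 we define a fourth entropy $h^i_\mu(\cU)$, as a supremum over independent structures which we call horseshoes, and show that it agrees with the other three (Theorem \ref{t:cover}; see Theorem \ref{t:topcover} for $h_{top}(\cU)$). So the only reason why a set of definite measure needs many elements of $\cU^F$ to cover it is that it contains a horseshoe. As in Katok's theorem for surface diffeomorphisms \cite{K}, the horseshoes carry almost all of the entropy. No smoothness is assumed, and in return the tuple may change from place to place within a fixed finite list.

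In section 5 we find exactly what is lost when the list is short. Put
\[\psi_k(q)=H(q)-\tfrac1kH(kq),\qquad 0\le q\le\tfrac1k ,\]
and let $\chi_k$ be the inverse of this increasing function, extended by the value $1/k$ to the right of $H(1/k)$. Let $I_{k,r}$ be the supremum of $d(\cA)$ over families of $r$ $k$-tuples. For every homeomorphism, and every free action of an amenable group, we show that
\begin{equation}\label{sharp}
r\,\chi_k\Big(\frac{h_{top}}r\Big)\le I_{k,r}\le\frac{h_{top}}{\log k},
\end{equation}
and that \emph{the left inequality is an equality whenever there are finitely many ergodic measures} (Theorem \ref{t:topsharp}). The measure theoretical version is an equality for every free ergodic action (Theorem \ref{t:sharp}). In particular, for every uniquely ergodic homeomorphism,
\[\min\{h_{top},\log2\}=\sup_{\bA=(A_1,A_2)}\Big(H\big(d(\bA)\big)-\tfrac12H\big(2d(\bA)\big)\Big).\]
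It also follows that \eqref{old} fails for every uniquely ergodic system of positive entropy, however small (Corollary \ref{c:fail}).

\section{Preliminaries}

Logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. The letters $F,K,T$ denote nonempty finite subsets of $G$. A statement holds for \emph{sufficiently invariant} $F$ if there are $K$ and $\delta>0$ such that it holds whenever $|gF\triangle F|<\delta|F|$ for all $g\in K$. Limits over $F$ are taken in this sense. Since $G$ is infinite, $|F|\to\infty$. Measures on $X$ are invariant Borel probability measures, unless we say otherwise. Every measure preserving action on a standard space has a compact model, so nothing is lost by working in a t.d.s.

\begin{definition}\hspace{1cm}
\begin{itemize}
\item A cover is a finite family of Borel sets with union $X$. A partition is a cover by disjoint sets, and $\alpha(x)$ is the atom of the partition $\alpha$ containing $x$.
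\item $\cV\succeq\cU$ means that each element of $\cV$ lies in an element of $\cU$.
\item $\cU^F=\bigvee_{g\in F}g^{-1}\cU$, and $\cN(\cU|D)$ is the least number of elements of $\cU$ whose union contains $D$.
\item $H_\mu(\cU)=\inf_{\alpha\succeq\cU}H_\mu(\alpha)$ and $h_\mu(\cU)=h^-_\mu(\cU)=\lim_F\frac1{|F|}H_\mu(\cU^F)$. The supremum over partitions is $h_\mu$.
\item For an open cover, $h_{top}(\cU)=\lim_F\frac1{|F|}\log\cN(\cU^F|X)$. The supremum over open covers is $h_{top}$.
\end{itemize}
\end{definition}

We use the following standard facts (see \cite{OW,KL4}). If $\mu$ is ergodic, then $\frac1{|F|}\sum_{g\in F}f(gx)\to\int f\,d\mu$ in $L^1$ for $f\in L^1$ (the mean ergodic theorem), and $-\frac1{|F|}\log\mu(\alpha^F(x))\to h_\mu(\alpha)$ in $L^1$ for a partition $\alpha$ (the Shannon--McMillan theorem). The supremum of $h_\mu$ over ergodic $\mu$ is $h_{top}$. We also need tilings and towers.

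\begin{lem}[\cite{DHZ}]\label{l:tiling}
There is a finite family $\cS$ of finite sets containing the identity $1_G$, all as invariant as we wish, such that $G$ is a disjoint union of sets of the form $Tc$ with $T\in\cS$, $c\in G$.
\end{lem}

We call $\mu$ \emph{free} if almost every point has trivial stabilizer. The next statement is the Rohlin lemma of Ornstein and Weiss, with the towers made disjoint and grouped by their shapes.

\begin{lem}[\cite{OW}; see {\cite[Chapter 4]{KL4}}]\label{l:rohlin}
For every $0<\epsilon<\frac12$ there is $n$ with the following property. If $\mu$ is free, there are finite sets $E_1,\dots,E_n\subset G$, as invariant as we wish, a family $\cS$ of finite sets, and Borel sets $B_T$ $(T\in\cS)$, such that:
\begin{enumerate}
\item each $T\in\cS$ is contained in some $E_j$ with $|T|\ge(1-\epsilon)|E_j|$;
\item the sets $gB_T$ $(T\in\cS,\ g\in T)$ are pairwise disjoint, and their union has measure at least $1-\epsilon$.
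\end{enumerate}
\end{lem}

For $0<q\le p\le1$ put $\psi(q,p)=H(q)-pH(q/p)$, so that $\psi_k(q)=\psi(q,\frac1k)$. By Stirling's formula, if $q<p$, $m=qn+O(1)$ and $u=pn+O(1)$, then
\begin{equation}\label{stirling}
\binom um\Big/\binom nm=e^{-(\psi(q,p)+o(1))n}.
\end{equation}
Since $\psi_k'(q)=\log\frac{k(1-q)}{1-kq}$, the function $\psi_k$ increases from $0$ to $H(1/k)$, and $\psi_k(q)>q\log k$ for $q>0$. So $\chi_k:[0,\infty]\to[0,\frac1k]$ is well defined and continuous.

A \emph{$\frac1k$-random} subset $R$ of $[n]$ contains each element independently with probability $\frac1k$. By Hoeffding's inequality, each of the events $|R|\ge(\frac1k+t)n$ and $|R|\le(\frac1k-t)n$ has probability at most $e^{-2t^2n}$.

\section{Independence density and horseshoes}

\begin{definition}\label{d:ind}\hspace{1cm}
\begin{itemize}
\item A \emph{$k$-tuple} $(k\ge2)$ is a sequence $\bA=(A_1,\dots,A_k)$ of pairwise disjoint closed subsets of $X$. A \emph{pair} is a $2$-tuple.
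\item Finitely many tuples are \emph{independent in} $D\subset X$ if, whenever one set is selected from each of them, the selected sets have a common point in $D$.
\item Let $\cA=(\bA^1,\dots,\bA^r)$ be a family of $k$-tuples. A finite $J\subset G\times[r]$ is an \emph{independence set in $D$} if the tuples $g^{-1}\bA^j$, $(g,j)\in J$, are independent in $D$. The largest size of such a set $J\subset F\times[r]$ is $\ind(\cA,F,D)$.
\item For a measure $\mu$ and $0<\epsilon<1$ we put
\begin{align*}
d(\cA)&=\inf_F\frac{\ind(\cA,F,X)}{|F|},\\
d_\mu(\cA,\epsilon)&=\liminf_F\ \min_{\mu(D)>1-\epsilon}\frac{\ind(\cA,F,D)}{|F|}.
\end{align*}
\end{itemize}
\end{definition}

For $r=1$, $d(\cA)$ is the independence density of the introduction. The definition of $d_\mu$ follows \cite{KL2}. To measure independence against a given cover we need one more notion.

\begin{definition}
Let $\cU$ be a cover.
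\begin{itemize}
\item A \emph{test} $(T,\bA)$ consists of a finite set $T\ni1_G$ and a tuple $\bA=(A_1,\dots,A_k)$. Its \emph{weight} is $\log(k/m)$, where $m\ge1$ is the least integer such that no element of $\cU^T$ meets more than $m$ of the sets $A_a$.
\item Let $\cT$ be a finite set of tests. A \emph{horseshoe in $D$ over $F$} is a set of triples $(c,T,\bA)$, with $(T,\bA)\in\cT$ and $Tc\subset F$, such that the tuples $c^{-1}\bA$ are independent in $D$. Its weight is the sum, over the triples, of the weights of the tests.
\item $W(\cT,F,D)$ is the largest weight of such a horseshoe.
\end{itemize}
\end{definition}

For a family $\cA$ of $r$ $k$-tuples, let $\cU_\cA$ be the join over $j\in[r]$ of the open covers $\{X\setminus\bigcup_{b\ne a}A^j_b:a\in[k]\}$. Each of its elements meets at most one set of each tuple.

\begin{prop}\label{p:easy}
Let $D\ne\emptyset$.
\begin{enumerate}
\item $W(\cT,F,D)\le\log\cN(\cU^F|D)$.
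\item $\ind(\cA,F,D)\log k\le\log\cN(\cU_\cA^F|D)$.
\item $d(\cA)=\lim_F\ind(\cA,F,X)/|F|$. In particular $d_\mu(\cA,\epsilon)\le d(\cA)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let the tests of a horseshoe have weights $\log(k_i/m_i)$. Pick a point of $D$ for each of the $\prod k_i$ selections. Since $\cU^F\succeq c^{-1}\cU^T$ when $Tc\subset F$, an element of $\cU^F$ contains at most $\prod m_i$ of these points.

(2) Apply (1) to the tests $(\{1_G\},\bA^j)$, which have weight $\log k$.

(3) Let $J\subset F\times[r]$ be an independence set in $X$, and fix $K$. Right translates of independence sets in $X$ are independence sets, so
\[|K||J|=\sum_{c\in K^{-1}F}|J\cap(Kc\times[r])|\le|K^{-1}F|\ind(\cA,K,X).\]
As $|K^{-1}F|/|F|\to1$, the upper limit of $\ind(\cA,F,X)/|F|$ is at most the infimum.
\end{proof}

\section{The ergodic case}

In this section $\mu$ is ergodic and $\cU$ is a cover. For $0<\epsilon<1$ define
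\[h^i_\mu(\cU)=\sup_\cT\ \liminf_F\ \min_{\mu(D)>1-\epsilon}\frac{W(\cT,F,D)}{|F|}.\]
Note that the finite set $\cT$ is chosen before $F$ and $D$.

\begin{thm}\label{t:cover}
For every $0<\epsilon<1$ we have $h^i_\mu(\cU)=h^e_\mu(\cU)=h_\mu(\cU)$.
\end{thm}

The second equality is Shapira's theorem when $G=\fZ$, and it will come out of the proof. The main step is the following.

\begin{prop}\label{p:horse}
For every $h'<h_\mu(\cU)$ there is a finite set $\cT$ of tests, in which the length of each tuple is a power of $2$, with this property. For every $\delta>0$ and all sufficiently invariant $F$, every Borel set $D$ with $\mu(D)\ge\delta$ satisfies $W(\cT,F,D)\ge h'|F|$.
\end{prop}

Its proof needs a combinatorial lemma, and we fix some terminology first. Let $\Omega_1,\dots,\Omega_n$ be finite sets and $\emptyset\ne S\subset\prod\Omega_i$.
\begin{itemize}
\item For a \emph{tail} $y\in\Omega_2\times\dots\times\Omega_n$, the \emph{line} over $y$ is $L(y)=\{\omega\in\Omega_1:(\omega,y)\in S\}$.
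\item Maps $\varphi_i:\Omega_i\to\Gamma_i$ $(i\in I\subset[n])$ are \emph{jointly onto} on $S$ if $\omega\mapsto(\varphi_i(\omega_i))_{i\in I}$ maps $S$ onto $\prod_{i\in I}\Gamma_i$.
\end{itemize}
The following observation will be used twice. Suppose that $S'$ is a set of tails and $\varphi_1(L(y))=\Gamma_1$ for all $y\in S'$. If some maps are jointly onto on $S'$, then together with $\varphi_1$ they are jointly onto on $S$.

The lemma says that any subset of a product of large alphabets can be mapped, coordinate by coordinate, onto a full product of nearly the same size.

\begin{lem}\label{l:hash}
Put $\lambda_i=\log_2(2|\Omega_i|)$. There are integers $b_i\ge0$ and maps $\varphi_i:\Omega_i\to\{0,1\}^{b_i}$, $i\in[n]$, which are jointly onto on $S$, with
\[\prod_i2^{b_i}\ge|S|\Big/\prod_i8\lambda_i^2 .\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $\lambda=\lambda_1$. The sizes of the nonempty lines fall into at most $\lambda$ ranges $[2^j,2^{j+1})$. One range accounts for at least $|S|/\lambda$ points of $S$, so the set $Y$ of the corresponding tails has $|Y|\ge|S|/(\lambda2^{j+1})$.

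Let $b_1=\max\{0,\lfloor\log_2(2^j/\lambda)\rfloor\}$. Then $2^j\le2\lambda2^{b_1}$. Choose $\varphi_1:\Omega_1\to\{0,1\}^{b_1}$ uniformly at random, and let $y\in Y$. If $b_1=0$, then $\varphi_1$ maps $L(y)$ onto its target. If $b_1>0$, the probability that it fails to do so is at most
\[2^{b_1}\exp(-2^{j-b_1})\le|\Omega_1|e^{-\lambda}\le\tfrac12 .\]
So for some $\varphi_1$, the set $S'$ of tails whose line is mapped onto $\{0,1\}^{b_1}$ satisfies
\[|S'|\ge\frac{|Y|}2\ge\frac{|S|}{8\lambda^22^{b_1}} .\]
Apply the induction hypothesis to $S'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:horse}]
Let $\alpha$ be the partition generated by $\cU$, let $M\ge2$ bound its number of atoms, and put $h=h_\mu(\alpha)\ge h_\mu(\cU)$. Let $\eta>0$. Take $\cS$ from Lemma \ref{l:tiling} so that every $T\in\cS$ satisfies
\[H_\mu(\alpha^T)-H_\mu(\cU^T)+1\le(h-h_\mu(\cU)+\eta)|T|,\]
and is so large that $M^{-|T|}<\eta/2$ and
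\begin{equation}\label{large}
(2|T|\log M+2)^2\le e^{\eta|T|},\qquad 8e\big(\log_2(2M^{|T|})\big)^2\le e^{\eta|T|}.
\end{equation}

\textbf{The tests.} Fix $T\in\cS$. List the elements $V_1,V_2,\dots$ of $\cU^T$ greedily, so that $V_l$ maximizes $\mu(V_l\setminus\bigcup_{s<l}V_s)$ at each step. These differences form a partition $\beta$ with $\alpha^T\succeq\beta\succeq\cU^T$. Discard the atoms of $\alpha^T$ of measure less than $M^{-2|T|}$; together they have measure less than $\eta/2$. To each remaining atom $\omega$, contained in $B\in\beta$, assign the \emph{type}
\[(u,v)=\big(\lfloor-\log\mu(\omega)\rfloor,\ \lfloor-\log\mu(B)\rfloor\big).\]
Here $0\le v\le u\le2|T|\log M$.

Each $V\in\cU^T$ is a union of atoms of $\alpha^T$, and we claim that at most $e^{u-v+1}$ of them have type $(u,v)$. Let $B=V_l\setminus\bigcup_{s<l}V_s$ be the first atom of $\beta$ with $\lfloor-\log\mu(B)\rfloor=v$. The atoms in question lie in $V\setminus\bigcup_{s<l}V_s$, which by the greedy choice has measure at most $\mu(B)\le e^{-v}$. Each of them has measure more than $e^{-u-1}$, and the claim follows.

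Choose a compact subset of each remaining atom, so that the union $C_T$ of these subsets has measure more than $1-\eta$. A surjection $\varphi$ from the set of atoms of one type $(u,v)$ onto $\{0,1\}^b$, $b\ge1$, defines a test $(T,\bA)$ by
\[A_a=C_T\cap\bigcup_{\varphi(\omega)=a}\omega .\]
By the claim its weight is at least $b\log2-(u-v)-1$. Let $\cT$ be the finite set of all these tests, for all $T\in\cS$.

The \emph{$T$-type} of a point $x\in C_T$ is the type $(u,v)$ of its atom, and we put $f_T(x)=u-v$. A point outside $C_T$ has $T$-type ``bad'', and there we put $f_T=|T|\log M$. By \eqref{large} there are at most $e^{\eta|T|}$ $T$-types. Also $f_T\ge0$ and
\[\int f_T\,d\mu\le H_\mu(\alpha^T)-H_\mu(\beta)+1+\eta|T|\log M\le\Delta|T|,\]
where $\Delta=h-h_\mu(\cU)+\eta(1+\log M)$.

\textbf{Choosing a tiling.} Regard a tiling of $G$ as in Lemma \ref{l:tiling} as a subset $\theta$ of $\cS\times G$. The tilings form a nonempty compact space on which $G$ acts by right translation. Let $\tau$ be an invariant probability measure on it. The number $\kappa_T=\tau\{\theta:(T,c)\in\theta\}$ does not depend on $c$, and $\sum_T\kappa_T|T|=1$. Let $\theta_F$ be the set of $(T,c)\in\theta$ with $Tc\subset F$, and put
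\[\Phi(\theta,x)=\sum_{(T,c)\in\theta_F}f_T(cx).\]

Let $F$ be sufficiently invariant and $\mu(D)\ge\delta$. For every $\theta$, the tiles of $\theta_F$ cover all but $\eta|F|$ elements of $F$. By the Shannon--McMillan theorem and the mean ergodic theorem, all $x$ in a subset of $D$ of measure at least $\delta/2$ satisfy $\mu(\alpha^F(x))\le e^{-(h-\eta)|F|}$ and
\[\int\Phi(\theta,x)\,d\tau(\theta)\le\sum_T\kappa_T\sum_{c\in F}f_T(cx)\le(\Delta+\eta)|F| .\]
For such $x$, Markov's inequality shows that $\Phi(\theta,x)\le(\Delta+2\eta)|F|$ with $\tau$-probability at least $\rho=\eta/(\Delta+2\eta)$. By Fubini's theorem some $\theta$ satisfies this for a set of these $x$ of measure at least $\rho\delta/2$.

Write $\theta_F=\{(T_i,c_i):i\in[n]\}$. Pass to a subset $D'$ of the last set on which the $T_i$-type of $c_ix$ is constant for each $i$, with $\mu(D')\ge\frac{\rho\delta}2e^{-\eta|F|}$. Let $f_i$ be the value of $f_{T_i}(c_ix)$ on $D'$. Then $\sum f_i\le(\Delta+2\eta)|F|$.

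\textbf{The horseshoe.} Let $\Omega_i$ be the set of atoms of $\alpha^{T_i}$ of the $i$'th type, or the set of all atoms if this type is bad. Let
\[S=\{(\alpha^{T_i}(c_ix))_{i\in[n]}:x\in D'\}\subset\prod\Omega_i .\]
The set $D'$ meets at least $\mu(D')e^{(h-\eta)|F|}$ atoms of $\alpha^F$, and at most $M^{\eta|F|}$ of them give the same element of $S$. So for large $F$
\[\log|S|\ge(h-3\eta-\eta\log M)|F| .\]
Take $b_i$ and $\varphi_i$ from Lemma \ref{l:hash}. By \eqref{large}, $\sum_i(b_i\log2-1)\ge\log|S|-\eta|F|$.

For each $i$ with $b_i\ge1$ whose type is not bad, place the test defined by $\varphi_i$ at $c_i$. Since the $\varphi_i$ are jointly onto on $S$, this is a horseshoe in $D$ over $F$. The $i$'th test has weight at least $b_i\log2-1-f_i$. For an omitted index this number is negative, because $2^{b_i}\le M^{|T_i|}$. Therefore
\[W(\cT,F,D)\ge\sum_{i=1}^n(b_i\log2-1-f_i)\ge\big(h_\mu(\cU)-(7+2\log M)\eta\big)|F| .\]
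It remains to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
Put $h=h_\mu(\cU)$. Proposition \ref{p:horse} gives $h^i_\mu(\cU)\ge h$. By Proposition \ref{p:easy}(1), it is enough to find, for each $\eta>0$, sets $D_F$ with $\mu(D_F)\to1$ and $\cN(\cU^F|D_F)\le e^{(h+\eta)|F|}$.

Choose $\beta_F\succeq\cU^F$ with $H_\mu(\beta_F)\le H_\mu(\cU^F)+1$, and let $u_F(x)=-\frac1{|F|}\log\mu(\beta_F(x))$. The set $\{u_F<h-\eta\}$ is covered by at most $e^{(h-\eta)|F|}$ elements of $\cU^F$. By Propositions \ref{p:horse} and \ref{p:easy}(1) its measure tends to $0$, for every $\eta>0$. Since $u_F\ge0$ and $\int u_F\,d\mu\to h$, it follows that $u_F\to h$ in $L^1$. Take $D_F=\{u_F\le h+\eta\}$.
\end{proof}

\begin{cor}\label{c:meas}
For every $0<\epsilon<1$,
\[h_\mu=\log2\cdot\sup\{d_\mu(\cA,\epsilon):\cA\text{ a finite family of pairs}\}.\]
\end{cor}

\begin{proof}
By Proposition \ref{p:easy}(2) and Theorem \ref{t:cover}, $d_\mu(\cA,\epsilon)\log2\le h_\mu(\cU_\cA)\le h_\mu$. Conversely, let $0<h'<h_\mu(\cU)$ and take $\cT$ from Proposition \ref{p:horse}. A tuple $(A_a)_{a\in\{0,1\}^b}$ gives the $b$ pairs
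\[\Big(\bigcup_{a_l=0}A_a,\ \bigcup_{a_l=1}A_a\Big),\qquad l\in[b].\]
Let $\cA$ consist of all pairs obtained in this way from $\cT$. Replacing each tuple of a horseshoe by its $b$ pairs preserves independence, and the weight of its test is at most $b\log2$. Hence $\ind(\cA,F,D)\log2\ge W(\cT,F,D)$, and so $d_\mu(\cA,\epsilon)\log2\ge h'$.
\end{proof}

\section{A bounded number of tuples}

The families produced in section 4 are very large. We now prescribe their size.

\begin{thm}\label{t:sharp}
Let $\mu$ be ergodic and free, $k\ge2$, $r\ge1$ and $0<\epsilon<1$. Then
\[\sup\{d_\mu(\cA,\epsilon):\cA\text{ a family of $r$ $k$-tuples}\}=r\,\chi_k(h_\mu/r).\]
The inequality $\le$ does not require freeness.
\end{thm}

We say that $Y\subset[k]^n$ \emph{shatters} $J\subset[n]$ if every pattern in $[k]^J$ is the restriction of a word of $Y$. The function $\psi_k$ enters for the following reason. A fixed word agrees with a random one in about $n/k$ places, and by \eqref{stirling} it takes about $e^{\psi_k(q)n}$ random sets of size $n/k$ before one of them contains a given set of size $qn$. The first three lemmas below serve the lower bound, and the fourth serves the upper bound.

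The first is the lemma of Karpovsky and Milman \cite{KM}, in the counting form which for $k=2$ is due to Pajor \cite{P}.

\begin{lem}\label{l:km}
Let $Y\subset[k]^n$ and let $R$ be a $\frac1k$-random subset of $[n]$. Then $Y$ shatters $R$ with probability at least $|Y|/k^n$.
\end{lem}

\begin{proof}
Let $Y_0$ be the set of tails whose line is nonempty, and $Y_1$ the set of tails whose line is all of $[k]$. Then $|Y|\le(k-1)|Y_0|+|Y_1|$. The set $Y$ shatters $R$ if $1\notin R$ and $Y_0$ shatters $R$, or if $1\in R$ and $Y_1$ shatters $R\setminus\{1\}$. Now use induction on $n$.
\end{proof}

Next we transfer this from dense subsets of $[k]^n$ to dense subsets of a random code.

\begin{lem}\label{l:code}
Let $0<q<\frac1k$ and $s>\psi_k(q)$. There is $\zeta>0$ such that the following holds for all large $n$. If $1\le|\Omega|\le e^{(s+\zeta)n}$, then there are a map $\varphi:\Omega\to[k]^n$ and a random set $J\subset[n]$ of size $\lfloor qn\rfloor$ such that every $L\subset\Omega$ with $|L|\ge e^{(s-\zeta)n}$ satisfies
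\[\Pr\big(\varphi(L)\text{ shatters }J\big)\ge\frac{|L|}{4|\Omega|}.\]
\end{lem}

\begin{proof}
Choose $q<p<\frac1k$ with $\psi(q,p)<s$, and put $\gamma=2(\frac1k-p)^2$. Choose $\zeta>0$ with $2\zeta<\gamma$ and $\psi(q,p)<s-\zeta$. Let $m=\lfloor qn\rfloor$, $u=\lceil pn\rceil$ and
\[Q=\Big\lceil n\binom nm\Big/\binom um\Big\rceil=e^{(\psi(q,p)+o(1))n}.\]

\textbf{The random set.} A given $u$-element subset of $[n]$ contains none of $Q$ independent uniform $m$-element sets with probability at most $e^{-n}$. Since $2^ne^{-n}<1$, there is a family $\cJ$ of at most $Q$ sets of size $m$ such that every set of size at least $u$ contains a member of $\cJ$. For each $R\subset[n]$ fix $J(R)\in\cJ$, with $J(R)\subset R$ whenever $|R|\ge u$. Let $J=J(R)$, where $R$ is $\frac1k$-random. Note that $\Pr(|R|<u)\le e^{-\gamma n}$.

\textbf{The map.} A \emph{list} $\xi$ consists of a subfamily of $\cJ$, with one forbidden pattern on each member of the subfamily. Let $Y_\xi\subset[k]^n$ be the set of words which show none of the forbidden patterns, and put $y_\xi=|Y_\xi|/k^n$. There are at most $(k^m+1)^Q\le k^{nQ}$ lists. Put $\Lambda=nQ\log k+1$.

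For a uniformly random $\varphi$, the variable $Z=|\varphi^{-1}(Y_\xi)|$ is binomial with mean $|\Omega|y_\xi$, so the expectation of $e^Z$ is at most $e^{2|\Omega|y_\xi}$. Hence $Z>2|\Omega|y_\xi+\Lambda$ with probability at most $e^{-\Lambda}<k^{-nQ}$. We may therefore fix $\varphi$ with
\[|\varphi^{-1}(Y_\xi)|\le2|\Omega|y_\xi+\Lambda\qquad\text{for every list }\xi .\]

Now let $L$ be given. On each member of $\cJ$ which $\varphi(L)$ does not shatter, forbid a pattern which $\varphi(L)$ misses. For the resulting list, $L\subset\varphi^{-1}(Y_\xi)$. If $Y_\xi$ shatters $R$ and $|R|\ge u$, then no pattern is forbidden on $J(R)$, so $\varphi(L)$ shatters $J(R)$. By Lemma \ref{l:km},
\[\Pr\big(\varphi(L)\text{ shatters }J\big)\ge y_\xi-e^{-\gamma n}\ge\frac{|L|-\Lambda}{2|\Omega|}-e^{-\gamma n}.\]
For large $n$ our choice of $\zeta$ gives $\Lambda\le|L|/4$ and $e^{-\gamma n}\le|L|/(8|\Omega|)$. This proves the lemma.
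\end{proof}

The third lemma takes the place of Lemma \ref{l:hash} when the supply of maps is limited.

\begin{lem}\label{l:chain}
Let $\emptyset\ne S\subset\prod_{i=1}^n\Omega_i$ and $\ell_1,\dots,\ell_n>0$. Suppose that for each $i$ we have a random map from $\Omega_i$ to a finite set $\Gamma_i$, which sends each $L\subset\Omega_i$ with $|L|\ge\ell_i$ onto $\Gamma_i$ with probability at least $|L|/(4|\Omega_i|)$. Then there are $I\subset[n]$ and realizations of the maps with $i\in I$ which are jointly onto on $S$, such that
\[|S|\le\prod_{i\in I}8|\Omega_i|\ \prod_{i\notin I}2\ell_i .\]
\end{lem}

\begin{proof}
Suppose first that at least half of $S$ lies on lines with fewer than $\ell_1$ points. Leave $1$ out of $I$, and let $S'$ be the set of tails with a nonempty line. Then $|S'|\ge|S|/(2\ell_1)$.

Otherwise, the expected number of tails whose line is sent onto $\Gamma_1$ is at least $|S|/(8|\Omega_1|)$. Put $1$ in $I$, fix a realization with at least this many such tails, and let $S'$ be the set of them. In both cases continue by induction with $S'$.
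\end{proof}

In the other direction, a code which is smaller than the one in Lemma \ref{l:code} loses all its large shattered sets when a negligible part is deleted.

\begin{lem}\label{l:delete}
Let $q,s>0$. Assume either that $q>\frac1k$, or that $q\le\frac1k$ and $s<\psi_k(q)$. There is $\gamma>0$ such that the following holds for all large $n$. If $Y\subset[k]^n$, $|Y|\le e^{sn}$, and $\nu$ is a probability measure on $[k]^n$, then there is $Z\subset[k]^n$ with $\nu(Z)\le e^{-\gamma n}$ such that $Y\setminus Z$ shatters no set of size at least $qn$.
\end{lem}

\begin{proof}
Choose $\frac1k<p<1$, with $p<q$ in the first case and $\psi(q,p)>s$ in the second. Put $\gamma=(p-\frac1k)^2$ and $m=\lceil qn\rceil$. Let $w_1,\dots,w_n$ be independent uniform words in $[k]^n$, and let $Z$ be the set of words which agree with some $w_i$ in more than $pn$ places. The set of places where a fixed word agrees with $w_i$ is $\frac1k$-random. So the expectation of $\nu(Z)$ is at most $ne^{-2\gamma n}$, and $\nu(Z)\le e^{-\gamma n}$ with probability at least $1-ne^{-\gamma n}$.

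Fix $J\subset[n]$ of size $m$. Let $E_i$ be the event that some $y\in Y$ agrees with $w_i$ on $J$, and agrees with it in at most $pn$ places altogether. In the first case $E_i$ is empty. In the second, conditioning on the number of agreements for each $y$ and using \eqref{stirling}, we get for large $n$
\[\Pr(E_i)\le|Y|\binom{\lfloor pn\rfloor}m\Big/\binom nm\le\frac14 .\]
If $Y\setminus Z$ shatters $J$, then all the independent events $E_1,\dots,E_n$ occur. So the probability that $Y\setminus Z$ shatters some $J$ of size $m$ is at most $2^n4^{-n}$.
\end{proof}

Finally we need towers which have few shapes and carry few names. They play the role of the strong Rohlin towers in \cite{S}.

\begin{lem}\label{l:towers}
Let $\mu$ be ergodic and free, let $\alpha$ be a partition, $h=h_\mu(\alpha)$ and $0<\eta<1$. There are a finite family $\cS$ of finite subsets of $G$, sets $\Omega_T$ of atoms of $\alpha^T$ $(T\in\cS)$, and compact sets $C_{T,\omega}\subset\omega$ $(\omega\in\Omega_T)$, such that:
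\begin{enumerate}
\item the sets $gC_{T,\omega}$ $(T\in\cS,\ \omega\in\Omega_T,\ g\in T)$ are pairwise disjoint, and their union has measure more than $1-\eta$;
\item $1\le|\Omega_T|\le e^{(h+\eta)|T|}$;
\item $\sum_{T\in\cS}e^{-\eta|T|}\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $K$ with $H_\mu(\alpha^K)<(h+\eta/2)|K|$. Choose $\gamma>0$ so that the same bound holds for every distribution on $\alpha^K$ within $\ell^1$-distance $\gamma$ of that of $\mu$. For any $T$ put
\[\Delta_T(x)=\sum_{\pi\in\alpha^K}\Big|\frac1{|T|}\sum_{g\in T}1_\pi(gx)-\mu(\pi)\Big|,\]
and let $\Omega_T$ be the set of atoms of $\alpha^T$ which meet $\{\Delta_T\le\gamma\}$.

Suppose that $\Omega_T\ne\emptyset$. Pick a point with $\Delta_T\le\gamma$ in each of these atoms. Let $\nu$ be the uniform distribution on the chosen points and $\bar\nu=\frac1{|T|}\sum_{g\in T}g\nu$. Each element of $T$ lies in $|K|$ of the sets $Kg$, $g\in K^{-1}T$. Shearer's inequality (see \cite{DFR}) and the concavity of entropy give
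\begin{align*}
\log|\Omega_T|=H_\nu(\alpha^T)&\le\frac1{|K|}\sum_{g\in K^{-1}T}H_{g\nu}(\alpha^K)\\
&\le\frac{|T|}{|K|}H_{\bar\nu}(\alpha^K)+|K^{-1}T\setminus T|\log|\alpha| .
\end{align*}
On $\alpha^K$ the distribution of $\bar\nu$ is within $\gamma$ of that of $\mu$. So the upper bound in (2) holds for all sufficiently invariant $T$.

By the mean ergodic theorem there is $K'$ with $\int\Delta_{K'}\,d\mu<\gamma\eta/4$. Averaging over $K'$ shows that
\begin{equation}\label{avg}
|T|\Delta_T(x)\le\sum_{g\in T}\Delta_{K'}(gx)+\max_{s\in K'}|sT\triangle T| ,
\end{equation}
and the last term is at most $\gamma\eta|T|/4$ for sufficiently invariant $T$.

Apply Lemma \ref{l:rohlin} with $\epsilon<\eta/4$ and $H(\epsilon)<\eta/4$. If $T\in\cS$ comes from $E_j$, then $|gT\triangle T|\le|gE_j\triangle E_j|+2\epsilon|E_j|$. So for $\epsilon$ small and the $E_j$ sufficiently invariant, every $T\in\cS$ is as invariant as was required above. At most $e^{H(\epsilon)|E_j|}$ shapes come from $E_j$, and each has at least $|E_j|/2$ elements. Thus the sum in (3) is at most $\sum_{j\le n}e^{-\eta|E_j|/4}$. Since $n$ depends only on $\epsilon$, (3) holds once the $E_j$ are large.

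Integrating \eqref{avg} over $B_T$ and summing over $T$ gives
\[\sum_T|T|\int_{B_T}\Delta_T\,d\mu<\gamma\eta/2,\quad\text{so}\quad\sum_T|T|\,\mu(B_T\cap\{\Delta_T>\gamma\})<\eta/2 .\]
Drop the shapes with $\Omega_T=\emptyset$, and let $C_{T,\omega}$ be a compact subset of $B_T\cap\omega$ of nearly the same measure. Then (1) holds.
\end{proof}

A \emph{reading} of a family $\cA$ of $r$ $k$-tuples over $F$ is a map $y:X\to[k]^{F\times[r]}$ such that $y(x)(g,j)=a$ whenever $gx\in A^j_a$. For every partition finer than $\cU_\cA^F$ there is a reading which is constant on its atoms. If $J\subset F\times[r]$ is an independence set in $D$, then $y(D)$ shatters $J$.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
\textbf{The upper bound.} Let $q>\chi_k(h_\mu/r)$. If $q\le\frac1k$, choose $s$ with $h_\mu/r<s<\psi_k(q)$; otherwise put $s=\log k$. Given $\cA$, take a partition $\alpha\succeq\cU_\cA$ and a reading $y$ over $F$ which is constant on the atoms of $\alpha^F$. Put $n=r|F|$. There is a set $Y$ of at most $e^{sn}$ words with $\mu(y^{-1}Y)\to1$; in the first case this is the Shannon--McMillan theorem. Apply Lemma \ref{l:delete} to $Y$ and the distribution of $y$, and put $D=y^{-1}(Y\setminus Z)$. Then $\mu(D)\to1$ and $\ind(\cA,F,D)<qr|F|$. Hence $d_\mu(\cA,\epsilon)\le qr$.

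\textbf{The tuples.} For the lower bound let $0<q<\chi_k(h_\mu/r)$. Then $q<\frac1k$, and there is a partition $\alpha$, with $M$ atoms, such that $h=h_\mu(\alpha)>r\psi_k(q)$. Take $\zeta$ from Lemma \ref{l:code} with $s=h/r$. Apply Lemma \ref{l:towers} with a small $\eta<r\zeta$. By (3), every $T\in\cS$ has $|T|\ge\eta^{-1}\log(1/\eta)$. So for small $\eta$ we have $|T|\ge3/\eta$, and Lemma \ref{l:code} applies to $\Omega_T$ with $n=r|T|$. It gives a map $\varphi_T:\Omega_T\to[k]^{T\times[r]}$ and a random set $J_T\subset T\times[r]$. For $j\in[r]$ and $a\in[k]$ put
\[A^j_a=\bigcup\{gC_{T,\omega}:\ T\in\cS,\ \omega\in\Omega_T,\ g\in T,\ \varphi_T(\omega)(g,j)=a\}.\]
By Lemma \ref{l:towers}(1), this defines a family $\cA$ of $r$ $k$-tuples.

\textbf{Fixing the tiles.} The \emph{arrangement} of $x$ in $F$ is the set of $(T,c)\in\cS\times F$ such that $Tc\subset F$ and $cx\in\bigcup_\omega C_{T,\omega}$. Its tiles $Tc$ are pairwise disjoint, again by Lemma \ref{l:towers}(1). Their sizes therefore sum to at most $|F|$, and by (3) the number of possible arrangements is at most
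\[e^{\eta|F|}\prod_{(T,c)\in\cS\times F}\big(1+e^{-\eta|T|}\big)\le e^{2\eta|F|}.\]

Let $F$ be sufficiently invariant and $\mu(D)>1-\epsilon$. By the mean ergodic theorem and the Shannon--McMillan theorem, outside a set of measure tending to $0$ the tiles of $x$ cover at least $(1-2\eta)|F|$ elements and $\mu(\alpha^F(x))\le e^{-(h-\eta)|F|}$. So there is a set $D'\subset D$ of such points, all with the same arrangement $\{(T_i,c_i):i\in[t]\}$, with $\mu(D')\ge e^{-3\eta|F|}$. Note that $t\le\eta|F|/3$. Put
\[S=\{(\alpha^{T_i}(c_ix))_{i\in[t]}:x\in D'\}\subset\prod_i\Omega_{T_i}.\]
Counting atoms of $\alpha^F$ as in section 4, we get
\[\log|S|\ge(h-4\eta-2\eta\log M)|F| .\]

\textbf{The independence set.} Apply Lemma \ref{l:chain} with $\ell_i=e^{(h-r\zeta)|T_i|}$ to the random maps $\omega\mapsto\varphi_{T_i}(\omega)|_{J_{T_i}}$. (Their targets are identified with $[k]^{\lfloor qr|T_i|\rfloor}$ by ordering $T_i\times[r]$.) We obtain $I\subset[t]$ and sets $J_i\subset T_i\times[r]$ of size $\lfloor qr|T_i|\rfloor$, $i\in I$, such that the corresponding maps are jointly onto on $S$ and
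\[\log|S|\le(h+\eta)|F|+t\log8-r\zeta\sum_{i\notin I}|T_i| .\]
Comparing the two bounds on $|S|$ gives
\[\sum_{i\notin I}|T_i|\le\frac{(6+2\log M)\eta}{r\zeta}|F| .\]

If $x\in D'$ and $\omega=\alpha^{T_i}(c_ix)$, then $c_ix\in C_{T_i,\omega}$. So for $g\in T_i$ the point $gc_ix$ lies in $A^j_a$ with $a=\varphi_{T_i}(\omega)(g,j)$. It follows that $\{(gc_i,j):i\in I,\ (g,j)\in J_i\}$ is an independence set in $D$. Hence
\[d_\mu(\cA,\epsilon)\ge qr\Big(1-2\eta-\frac{(6+2\log M)\eta}{r\zeta}\Big)-\eta .\]
Since $M$ and $\zeta$ were fixed before $\eta$, the right hand side tends to $qr$ as $\eta\to0$.
\end{proof}

Remarks:
\begin{itemize}
\item Removing one coordinate at a time, as in Lemmas \ref{l:hash} and \ref{l:chain}, is the classical way to prove the Sauer--Shelah lemma. Applying a random map to each block is an idea from the extraction of random bits from block sources \cite{CG}. There the aim is an almost uniform output, whereas we need every output to occur.
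\item In Lemma \ref{l:code} the union bound runs over the few sets $Y_\xi$ and not over all sets $L$. This is the principle of the container method \cite{BMS,ST}.
\item Downarowicz and Serafin \cite{DS} deleted the words which correlate with a given sequence, for another purpose. In Lemma \ref{l:delete} the sequences are random.
\end{itemize}

\section{Variational relations}

We now pass to topological entropy. The local variational principle \cite{HYZ} says that for every open cover $\cU$ there is an ergodic $\mu$ with $h_\mu(\cU)=h_{top}(\cU)$.

\begin{thm}\label{t:topcover}
For every open cover $\cU$,
\[h_{top}(\cU)=\sup_\cT\ \liminf_F\frac{W(\cT,F,X)}{|F|}.\]
\end{thm}

\begin{proof}
Proposition \ref{p:easy}(1) gives $\ge$. For $\le$, apply Proposition \ref{p:horse} with $D=X$ to a measure given by the local variational principle.
\end{proof}

\begin{thm}\label{t:top}
For every t.d.s,
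\[h_{top}=\log2\cdot\sup\{d(\cA):\cA\text{ a finite family of pairs}\}.\]
\end{thm}

\begin{proof}
Proposition \ref{p:easy}(2) gives $\ge$. By Corollary \ref{c:meas} and Proposition \ref{p:easy}(3), the right hand side is at least $h_\mu$ for every ergodic $\mu$. Now use the variational principle.
\end{proof}

Recall that $I_{k,r}$ is the supremum of $d(\cA)$ over families of $r$ $k$-tuples.

\begin{thm}\label{t:topsharp}
Let $k\ge2$ and $r\ge1$.
\begin{enumerate}
\item $I_{k,r}\le h_{top}/\log k$.
\item If every ergodic measure of positive entropy is free, then $I_{k,r}\ge r\chi_k(h_{top}/r)$.
\item If there are finitely many ergodic measures, then $I_{k,r}\le r\chi_k(h_{top}/r)$.
\end{enumerate}
\end{thm}

The hypothesis of (2) always holds for $G=\fZ$. It also holds for every torsion free $G$, since an ergodic action of positive entropy has finite stabilizers \cite{M}.

\begin{proof}
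Part (1) is Proposition \ref{p:easy}(2). Part (2) follows from Theorem \ref{t:sharp}, Proposition \ref{p:easy}(3), the variational principle and the continuity of $\chi_k$.

For (3), let $\mu$ be the average of the $t$ ergodic measures, so that every invariant measure is at most $t\mu$. Suppose that $d(\cA)=q'r$ with $q'>q>\chi_k(h_{top}/r)$. If $q\le\frac1k$, choose $s$ with $h_{top}/r<s<\psi_k(q)$; otherwise put $s=\log k$. Let $\gamma$ be given by Lemma \ref{l:delete}.

Let $T$ be sufficiently invariant and $n=r|T|$. A subcover of $\cU_\cA^T$ of least size is an open cover, so it is refined by a partition with no more elements whose atoms have $\mu$-null boundaries. Let $y$ be a reading over $T$ which is constant on these atoms. Then $Y=y(X)$ has at most $e^{sn}$ elements. Take $Z$ from Lemma \ref{l:delete}, for the distribution of $y$ under $\mu$. The closure of $y^{-1}(Z)$ has measure at most $te^{-\gamma n}$ for every invariant measure. Weak$^*$ limits of orbit averages over more and more invariant sets are invariant measures. So for sufficiently invariant $F$,
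\begin{equation}\label{rare}
|\{c\in F:y(cx)\in Z\}|\le2te^{-\gamma n}|F|\qquad\text{for all }x\in X.
\end{equation}

Let $J\subset F\times[r]$ be an independence set with $|J|\ge q'r|F|$, and put
\[J_c=\{(g,j)\in T\times[r]:(gc,j)\in J\}.\]
Then $|J_c|\le n$ and $\sum_{c\in F}|J_c|\ge(q'-o(1))n|F|$. So $|J_c|\ge qn$ for at least $(q'-q)|F|/2$ elements $c\in F$. Each translate $Tc$ meets at most $|T|^2$ translates $Tc'$. Hence we can select a set $C$ of at least $(q'-q)|F|/(2|T|^2)$ of these elements for which the sets $Tc$ are pairwise disjoint.

For each $c\in C$ choose a pattern on $J_c$ which no word of $Y\setminus Z$ shows. By independence there is one point $x$ such that $y(cx)$ shows the chosen pattern for every $c\in C$. Then $y(cx)\in Z$ for all $c\in C$, and \eqref{rare} gives
\[\frac{q'-q}{2|T|^2}\le2te^{-\gamma r|T|}.\]
This is false for large $T$.
\end{proof}

\begin{cor}\label{c:fail}
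If $h_{top}>0$ and there are finitely many ergodic measures, then the right hand side of \eqref{old} is strictly smaller than $h_{top}$.
\end{cor}

\begin{proof}
It is at most $\sup_k\chi_k(h_{top})\log k$. Each term is less than $h_{top}$, because $\psi_k(q)>q\log k$ for $q>0$. The terms tend to $0$, since $\chi_k\le1/k$.
\end{proof}

Remarks:
\begin{itemize}
\item For the same reason, in such a system no bounded number of pairs attains the supremum in Theorem \ref{t:top}. On the other hand $\psi_2(q)=q\log2+O(q^2)$. So under the hypothesis of Theorem \ref{t:topsharp}(2), $r$ pairs compute a finite entropy up to an error $O(h_{top}^2/r)$.
\item Both ends of \eqref{sharp} occur. The full shift on the alphabet $[k]^r$ has $I_{k,r}=r=h_{top}/\log k$. So when there are infinitely many ergodic measures, $I_{k,r}$ need not equal $r\chi_k(h_{top}/r)$, and we do not determine it in general.
\item Real functions $f_1,\dots,f_n\in C(X)$ of norm one are isometrically equivalent to the standard basis of $\ell_1^n$ exactly when the pairs $(\{f_i=1\},\{f_i=-1\})$ are independent. Thus $h_{top}/\log2$ is the supremum of the densities of isometric $\ell_1$-bases among the translates of finitely many continuous functions. This is an exact form of the link between entropy and $\ell_1$ studied in \cite{GW1,KL1}.
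\end{itemize}

\section{Groups which need not be amenable}

Let $G$ now be any countably infinite group. The definition of $d(\cA)$ and Proposition \ref{p:easy}(2) do not use amenability. The \emph{naive entropy} $h^{nv}$ is the supremum over open covers of $\inf_F\frac1{|F|}\log\cN(\cU^F|X)$.

\begin{thm}\label{t:naive}
For every t.d.s, $h^{nv}=\log2\cdot\sup_\cA d(\cA)$, where $\cA$ runs over the finite families of pairs.
\end{thm}

\begin{proof}
Proposition \ref{p:easy}(2) gives $\ge$. For amenable $G$ we have $h^{nv}\le h_{top}$, and Theorem \ref{t:top} gives the converse. Let $G$ be non-amenable and $h^{nv}>0$. Li and Rong \cite[Theorem 2.5]{LR} proved that there are then $q>0$ and a finite family $\cA$ of pairs, such that every $F$ contains an independence set of size at least $q|F|$ for one of the pairs. In particular $d(\cA)>0$.

The family $\cA_K$ of the pairs $g^{-1}\bA$, $g\in K$, $\bA\in\cA$, satisfies
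\[\ind(\cA_K,F,X)\ge\ind(\cA,KF,X)\ge d(\cA)|KF| .\]
By non-amenability $\inf_F|KF|/|F|$ is unbounded in $K$, so the supremum is infinite.
\end{proof}

Sofic entropy, unlike naive entropy, takes finite positive values for non-amenable groups, and here Lemma \ref{l:hash} is needed again. We use the definitions of \cite{Z}. Let $\Sigma=(\sigma_i:G\to\mathrm{Sym}(n_i))$ be a sofic approximation sequence, and let $\rho$ be the metric of $X$.
\begin{itemize}
\item For $\sigma:G\to\mathrm{Sym}(n)$, $\Map(F,\delta,\sigma)$ is the set of $x\in X^n$ such that $\frac1n\sum_v\rho(gx_v,x_{\sigma(g)v})^2<\delta^2$ for all $g\in F$.
\item For a finite $L\subset C(X)$, $\Map_\mu(F,L,\delta,\sigma)$ is the subset on which also $|\frac1n\sum_vf(x_v)-\int f\,d\mu|<\delta$ for all $f\in L$.
\item For an open cover $\cU$, with $\cU^n$ the product cover of $X^n$,
\[h^\Sigma(\cU)=\inf_{F,\delta}\limsup_i\frac1{n_i}\log\cN\big(\cU^{n_i}\,|\Map(F,\delta,\sigma_i)\big).\]
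The supremum over $\cU$ is $h^\Sigma$.
\item For a family $\cA$ of $r$ pairs and $D\subset X^n$, $\ind(\cA,D)$ is the largest size of a set $J\subset[n]\times[r]$ such that for each $a:J\to[2]$ some $x\in D$ has $x_v\in A^j_{a(v,j)}$ for all $(v,j)\in J$. It is $-\infty$ if $D=\emptyset$. As in \cite{KL3}, put
\[d^\Sigma(\cA)=\inf_{F,\delta}\limsup_i\frac1{n_i}\ind\big(\cA,\Map(F,\delta,\sigma_i)\big).\]
\item $h^\Sigma_\mu(\cU)$, $h^\Sigma_\mu$ and $d^\Sigma_\mu(\cA)$ are defined in the same way from $\Map_\mu$, with an infimum over $L$ as well.
\end{itemize}
Zhang \cite[Theorem 4.1]{Z} proved that $h^\Sigma(\cU)=\max_\mu h^\Sigma_\mu(\cU)$, the right hand side being $-\infty$ if there is no invariant measure.

\begin{thm}\label{t:sofic}
With $\cA$ running over the finite families of pairs,
\[h^\Sigma=\log2\cdot\sup_\cA d^\Sigma(\cA),\qquad h^\Sigma_\mu=\log2\cdot\sup_\cA d^\Sigma_\mu(\cA)\]
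for every t.d.s and every invariant measure $\mu$.
\end{thm}

\begin{proof}
As in Proposition \ref{p:easy}, $2^{\ind(\cA,D)}\le\cN(\cU_\cA^n|D)$, which gives $\ge$ in both formulas. We also have $d^\Sigma_\mu\le d^\Sigma$. So by Zhang's theorem it is enough to find, for an open cover $\cU=\{U_1,\dots,U_M\}$, a measure $\mu$ and $\eta>0$, a family with
\begin{equation}\label{goal}
d^\Sigma_\mu(\cA)\log2\ge h^\Sigma_\mu(\cU)-(1+4\log M)\eta .
\end{equation}

\textbf{The pairs.} Choose $N$ such that $16\lambda^2\le e^{\eta N}$, where $\lambda=\log_2(2M^N)$. Choose $K\subset G$ with $|K|\ge N/\eta$. Take pairwise disjoint compact sets $C_a\subset U_a$ whose union $C$ has measure more than $1-\eta/N$. Take $\tau>0$ such that the closed $2\tau$-neighborhoods $C_a^+$ of the $C_a$ are pairwise disjoint and $C_a^+\subset U_a$. For $z\in X$ fix an index $a(z)$ with $z\in U_{a(z)}$, taking $a(z)=a$ on $C_a^+$.

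For each $T\subset K$ with $|T|=N$, and each splitting of $[M]^T$ into two parts $P_1,P_2$, form the pair
\[A_l=\bigcup_{\omega\in P_l}\ \bigcap_{g\in T}g^{-1}C^+_{\omega(g)},\qquad l=1,2 .\]
Let $\cA$ be the family of all these pairs.

\textbf{The cells.} Let $\sigma=\sigma_i$ and $n=n_i$, with $i$ large. A \emph{cell} is a set $\sigma(T)v\subset[n]$ of size $N$, where $T\subset K$, $|T|=N$ and $v\in[n]$. Take a maximal family of pairwise disjoint cells $\sigma(T_l)v_l$, and let $R$ be the uncovered set. For all but $o(n)$ points $v$ the map $g\mapsto\sigma(g)v$ is injective on $K$. For such $v$, by maximality, it takes fewer than $N$ values in $R$. Summing over $v$ gives $|K||R|\le Nn+o(n)$. So $|R|\le2\eta n$.

\textbf{The independence set.} Let $f:X\to[0,1]$ be continuous, equal to $1$ on $C$, and equal to $0$ at distance at least $\tau$ from $C$. Let $F\supset K$ and $L\ni f$, and suppose that $D=\Map_\mu(F,L,\delta,\sigma)$ is nonempty. Call the $l$'th cell \emph{good} for $x\in D$ if, for all $g\in T_l$,
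\[\rho(x_{\sigma(g)v_l},C)<\tau\quad\text{and}\quad\rho(gx_{v_l},x_{\sigma(g)v_l})<\tau .\]
In this case
\begin{equation}\label{good}
gx_{v_l}\in C^+_{a(x_{\sigma(g)v_l})}\qquad\text{for all }g\in T_l .
\end{equation}
The number of cells which are not good is at most $(\eta/N+\delta+|K|\delta^2/\tau^2)n$. For small $\delta$ this is at most $2\eta n/N$, so the good cells cover all but $4\eta n$ points of $[n]$.

The points of $D$ have at least $\cN(\cU^n|D)$ different names $(a(x_v))_{v\in[n]}$. There are at most $2^{n/N}$ possibilities for the set of good cells. Fix the one whose points have the most names, and let $S\subset\prod_l[M]^{T_l}$ be the set of restrictions of these names to the good cells. Then
\[|S|\ge\cN(\cU^n|D)\,2^{-n/N}M^{-4\eta n}.\]
Lemma \ref{l:hash} gives maps $\varphi_l:[M]^{T_l}\to\{0,1\}^{b_l}$ which are jointly onto on $S$, with
\[\sum_lb_l\log2\ge\log|S|-\frac nN\log(8\lambda^2)\ge\log\cN(\cU^n|D)-(1+4\log M)\eta n .\]
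Each of the $b_l$ coordinates of $\varphi_l$ splits $[M]^{T_l}$ in two, and so defines a pair of $\cA$. Place this pair at $v_l$. By \eqref{good}, every selection from the $\sum b_l$ placed pairs is realized by a point of $D$. In particular the placed pairs are distinct, and $\ind(\cA,D)\ge\sum b_l$. Dividing by $n$, and taking the upper limit in $i$ and then the infimum over $F,L,\delta$, we obtain \eqref{goal}.
\end{proof}

\end{document}
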